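# Exact links between consecutive states of the Efimov spectrum

Claude

*Autonomous unpublished manuscript*

**Three identical bosons with a large scattering length form a ladder of Efimov trimers, whose thresholds repeat with a factor of 22.7. Experiments on potassium gave early evidence of two such states. Numerical studies later suggested that consecutive states are also connected through the continuum: a trimer that unbinds becomes a resonance, which returns to threshold where the next trimer unbinds. Here we prove this in the universal zero-range theory and extend it to arbitrary losses into deeply bound molecules. An explicit region of complex energies contains exactly one resonance, except at the lossless thresholds themselves. Its energy is a one-to-one universal function of the complex three-body parameter, so that its position and width determine the whole spectrum. We also derive an exact link at positive scattering length: virtual Efimov states appear precisely where a trimer is bound by 4/3 of the dimer binding energy.**

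When the scattering length $a$ greatly exceeds the range of the forces, three identical bosons have trimer states with geometric scaling factor $e^{\pi/s_0}\simeq22.7$, where $s_0\simeq1.006238$.<sup>1,2</sup> Zaccanti et al.<sup>3</sup> reported two consecutive states in $^{39}$K and measured a ratio of 25(4) between recombination minima. Later work re-examined potassium<sup>4,5</sup> and found a ratio of 21.0(1.3) in caesium.<sup>6</sup> Such tests compare the points at which different trimers affect threshold collisions.

Less is known about the states beyond these points. For $a<0$ a trimer turns into a three-atom resonance.<sup>7,8</sup> Hyodo, Hatsuda and Nishida<sup>9</sup> found numerically that the pole follows a loop. Dawid et al.,<sup>10</sup> in a relativistic calculation, found a single pole on the nearest unphysical sheet, which arrives at threshold where another trimer unbinds. Wang<sup>11</sup> recently obtained the expansion near threshold through twelfth order. These results are numerical or local in energy. They also omit decay into deep dimers, which is always present in alkali gases.

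We here give a global analytical treatment that includes this decay. Our results are theoretical and concern the zero-range limit. Their proofs use no numerical solution of the three-body equation.

## Geometric scaling in the complex plane

Set $\hbar$ and the atomic mass to one, take zero total angular momentum, and write $E=-\kappa^2$. With spectator momentum $(2\kappa/\sqrt3)\sinh\xi$, the Skorniakov–Ter-Martirosian equation<sup>12,13</sup> becomes an equation for an odd function $\phi$:

$$(1-\lambda\,\mathrm{sech}\,\xi)\,\phi=K*\phi,\qquad \lambda=\frac1{\kappa a},\qquad K(\xi)=\frac4{\sqrt3\pi}\ln\frac{2\cosh\xi+1}{2\cosh\xi-1}.\tag{1}$$

The Fourier symbol of $1-K*$ is

$$L(s)=1-\frac8{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)},$$

and its only real zeros are $\pm s_0$. Hence $\phi\to Ae^{is_0\xi}-Be^{-is_0\xi}$ as $\xi\to\infty$. The ratio $S(\lambda)=A/B$ is analytic for $\mathrm{Im}\,\lambda\ge0$, $\lambda\ne1$. In the plane cut along $[1,\infty)$ it obeys $S(\bar\lambda)=1/\overline{S(\lambda)}$ (see Methods). For real $\lambda<1$ we write $S=e^{2i\delta}$.

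Short-range physics enters through the three-body parameter $\kappa_*$ and the inelasticity $\eta\ge0$.<sup>2</sup> Bound states and resonances solve

$$S(\lambda)=e^{2\eta}(\kappa/\kappa_*)^{2is_0}.\tag{2}$$

Let $a_-<0$ be a scattering length at which a lossless trimer unbinds, and define $W(\lambda)=S(\lambda)(-\lambda|a_-|\kappa_*)^{2is_0}$. For $a<0$, equation (2) reads

$$W(\lambda)=1/w,\qquad w=e^{-2\eta}(a/a_-)^{2is_0}.\tag{3}$$

We take two established threshold properties from the literature:

$$W(-t)\to1\quad(t\to\infty),\qquad |W(iy)|^2=1+O(y^{-4})\quad(y\to\infty).\tag{4}$$

The first says that trimers unbind at a finite $a_-$.<sup>13</sup> In the second, $1/|W(iy)|$ is the modulus of the Efimov reflection amplitude $s_{11}$ at $E=1/(ya)^2$. The estimate is the threshold law $1-|s_{11}|^2=O(E^2)$, which makes the zero-temperature recombination rate finite.<sup>2,11,14</sup>

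Let $\mathcal R$ be the following part of the sheet reached from above through the three-atom continuum:

$$-\pi<\arg E<0,\qquad a^2\,(|E|-2\,\mathrm{Re}\,E)<1.$$

It contains the half-disc $|E|<1/(3a^2)$ and the entire sector $-\pi/3\le\arg E<0$.

**Theorem 1.** *There is a universal function $\mathcal E$, continuous and one-to-one on the disc $|w|\le1$, analytic except at $w=1$, and with $\mathcal E(1)=0$, that has the following property. For every $a<0$ and $0\le\eta\le\infty$ with $w\neq1$, equation (2) has exactly one solution in $\mathcal R$. It is simple and lies at*

$$E=\mathcal E(w)/a^2.$$

*For $w=1$ there is no solution in $\mathcal R$.*

The next three sections give the proof.

## A mirror relation between opposite scattering lengths

The resonance sheet at $a<0$ is bordered by $\lambda>1$, which describes atom–dimer scattering at $a>0$. Connections between the two signs of $a$ under complex rotation were noted in refs 9 and 14. We need a quantitative one.

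Define the flux

$$J_x[\phi,\psi]=\int_x^\infty\!d\xi\int_{-\infty}^x\!d\xi'\,K(\xi-\xi')\,[\phi(\xi)\psi(\xi')-\phi(\xi')\psi(\xi)].$$

Differentiation gives

$$\partial_xJ_x=\psi\,(K*\phi)-\phi\,(K*\psi).\tag{5}$$

For two odd functions $J_0=0$. If their amplitudes are $(A,B)$ and $(A',B')$, then $J_\infty=i\ell(BA'-AB')$, where $\ell=L'(s_0)\simeq1.35279$.

Applied to $\phi$ and $\bar\phi$, equation (5) gives

$$\ell(|B|^2-|A|^2)=2\,\mathrm{Im}\,\lambda\int_0^\infty|\phi|^2\,\mathrm{sech}\,\xi\,d\xi.$$

Thus $|S|<1$ in the upper half-plane. Applied to $\phi$ and $\sin s_0\xi$, it gives the known slope at unitarity,<sup>14</sup>

$$\delta'(0)=\frac\pi{2\ell}(1-\mathrm{sech}\,\pi s_0).\tag{6}$$

For $\mathrm{Im}\,\lambda>0$ introduce

$$q(\lambda)=\frac{S(\lambda)}{S(-\lambda)}=S(\lambda)\overline{S(-\bar\lambda)},\qquad m=\frac{1+q}{1-q},\qquad c=\coth\pi s_0\simeq1.003598.$$

Then $|q|<1$, $\mathrm{Re}\,m>0$, and

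$$W(\lambda)=e^{2\pi s_0}q(\lambda)\,W(-\lambda).\tag{7}$$

The condition $\mathrm{Re}\,m>c$ places $q$ in the open disc with diameter $[e^{-2\pi s_0},1]$.

Fix $t=\cosh\xi_0>1$. Let $\chi$ be the real solution at $\lambda=-t$, with $\chi\to\sin(s_0\xi+\delta)$, and put $v=K*\chi$. The kernel is analytic for $|\mathrm{Im}\,\xi|<\pi/3$, and $1+t\,\mathrm{sech}\,\xi$ has no zeros for $|\mathrm{Im}\,\xi|<\pi$. Repeated shifts of the contour in (1) therefore continue $\chi$, with its asymptotic form, to the latter strip.

Since sech changes sign under $\xi\to\xi\pm i\pi$, the boundary values $\psi_\pm(\xi)=\chi(\xi\pm i\pi)$ solve (1) with $\lambda=+t$. Write $d=1-t\,\mathrm{sech}\,\xi$. For $\xi>0$,

$$\psi_\pm=\frac{v(\xi\pm i\pi)}{d\mp i0}.$$

Their sum is odd and tends to $2\cosh(\pi s_0)\sin(s_0\xi+\delta)$. The solution at $\lambda=t+i0$ is $\phi=u/(d-i0)$, with $u=K*\phi$.

Integrate (5) over $x>0$ for the three pairs $(\phi,\bar\phi)$, $(\phi,\psi_++\psi_-)$ and $(\psi_+,\psi_-)$. The right side contributes only at $\xi_0$, and only when the $i0$ prescriptions differ. With $u_0=u(\xi_0)$, $v_0=v(\xi_0+i\pi)$ and $\tau=\tanh\xi_0$, we obtain

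$$\begin{aligned}\ell(|B|^2-|A|^2)&=2\pi|u_0|^2/\tau,\\ \ell\cosh(\pi s_0)\,|Be^{i\delta}-Ae^{-i\delta}|&=2\pi|u_0v_0|/\tau,\\ \ell\sinh(\pi s_0)\cosh(\pi s_0)-F&=2\pi|v_0|^2/\tau,\end{aligned}$$

where $F=iJ_0[\psi_+,\psi_-]$. Eliminating $u_0$ and $v_0$ gives the mirror relation

$$c\,|1-q|^2=(1-|q|^2)\left(1-\frac{2F}{\ell\sinh2\pi s_0}\right),\qquad\lambda=t+i0.\tag{8}$$

Whenever $F>0$, either $q=1$ or $\mathrm{Re}\,m>c$.

## Positivity of the mirror flux

We show that $F>0$ for all $t\ge9/8$. Expand the kernel as

$$K(\xi)=\sum_{n\ \mathrm{odd}}k_ne^{-n|\xi|},\qquad k_n=\frac{16\cos(n\pi/3)}{\sqrt3\,\pi n}.$$

Since $\psi_-(-\xi)=-\psi_+(\xi)$, we have $F=2\,\mathrm{Im}\sum k_nH_n^2$, where $H_n=\int_0^\infty e^{-n\xi}\psi_+\,d\xi$.

Write $\chi(i\alpha)=i\Phi(\alpha)$, with $\Phi$ real on $(0,\pi)$. Moving the contour of $H_n$ to the real axis gives $H_n=-d_n+ib_n$, where

$$b_n=\int_0^\pi\Phi\sin n\alpha\,d\alpha,\qquad d_n=\int_0^\infty e^{-n\xi}\chi\,d\xi+\int_0^\pi\Phi\cos n\alpha\,d\alpha.$$

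Hence $F=-4\sum k_nd_nb_n$.

The function $y_n=e^{-n|\cdot|}*\chi$ is odd and obeys $y_n''-n^2y_n=-2n\chi$, with $y_n'(0)=2n\int_0^\infty e^{-n\xi}\chi\,d\xi$. Integrating this equation along the imaginary axis gives

$$-iy_n(i\alpha)=2d_n\sin n\alpha+(G_n\Phi)(\alpha).$$

Here $G_n$ has kernel $-2\sin n\alpha_<\cos n\alpha_>$. It equals $2n(\partial_\alpha^2+n^2)^{-1}$, with a Dirichlet condition at $0$ and a Neumann condition at $\pi$.

The bounded self-adjoint operator $T=1-\sum k_nG_n$ is therefore diagonal on $\sin\nu\alpha$, $\nu=\frac12,\frac32,\dots$, with eigenvalues $L(i\nu)$. On the imaginary axis, equation (1) becomes

$$\mathcal A\Phi=2\sum_{n\ \mathrm{odd}}k_nd_n\sin n\alpha,\qquad\mathcal A=t\sec\alpha+T.\tag{9}$$

It follows that

$$F=-2\langle\Phi,\mathcal A\Phi\rangle.\tag{10}$$

Split $L^2(0,\pi)$ into symmetric and antisymmetric parts under $\alpha\to\pi-\alpha$. Three facts fix the sign of (10).

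1. The right side of (9) is symmetric, and $\sec\alpha$ exchanges the two parts.
2. $T$ is non-negative on antisymmetric functions. These are spanned by $\sin j\alpha$ with $j$ even, and $G_n\sin j\alpha$ equals $2n(n^2-j^2)^{-1}\sin j\alpha$ plus a multiple of the symmetric function $\sin n\alpha$. The compression of $T$ thus has eigenvalues $L(ij)$. They are $3,0,1$ for $j=2,4,6$, and at least $1-4/j$ for $j\ge8$.
3. For $t\ge9/8$, $\mathcal A$ has a bounded inverse, which is continuous in $t$ and tends to zero as $t\to\infty$ (see Methods).

Let $N(t)$ be the compression of $\mathcal A^{-1}$ to symmetric functions. For any symmetric $g$, write $\mathcal A^{-1}g=f_s+f_a$, so that $f_s=Ng$. The relation $\langle f_a,g\rangle=0$ eliminates the cross term and gives

$$\langle g,Ng\rangle=\langle f_s,Tf_s\rangle-\langle f_a,Tf_a\rangle\le\|T\|\,\|Ng\|^2.\tag{11}$$

The spectrum of $N(t)$ therefore avoids the interval $(0,1/\|T\|)$. Because $N(t)$ is continuous and tends to zero, it has no positive spectrum for any $t\ge9/8$. Thus $F\ge0$.

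Suppose $F=0$. Then $Ng=0$ for $g=\mathcal A\Phi$, and (11) forces $\Phi\propto\sin4\alpha$. This means $\chi\propto\sinh4\xi$, which contradicts the asymptotic form of $\chi$. We conclude that

$$\mathrm{Re}\,m(t+i0)>c\quad\text{or}\quad q(t+i0)=1,\qquad t\ge9/8.\tag{12}$$

## Counting the resonances

We have no such inequality for $t<9/8$. Two sum rules allow us to go around that segment.

The function $m$ has positive real part and obeys $m(-\bar\lambda)=\overline{m(\lambda)}$. By (4) and (7), $m(iy)=c+O(y^{-4})$. Its Herglotz representation is therefore

$$m(\lambda)-c=\frac2\pi\int_{[0,\infty)}\frac{-i\lambda}{t^2-\lambda^2}\,d\sigma(t),\tag{13}$$

where $d\sigma+c\,dt$ is a positive measure. By (6), $\sigma$ has an atom at the origin of weight $\mu_0=\pi/(4\delta'(0))\simeq0.7389$. By (12), $\sigma\ge0$ beyond $9/8$. For every $f\ge0$ we thus have

$$\int f\,d\sigma\ge\mu_0f(0)-c\int_0^{9/8}f\,dt.\tag{14}$$

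Multiply (13) at $\lambda=iy$ first by $y$ and then by $y^3$, and let $y\to\infty$. Monotone convergence on the positive tail gives the sum rules

$$\int d\sigma=\int t^2\,d\sigma=0.\tag{15}$$

Write $\lambda=\sqrt r\,e^{i\theta}$, and let $\mathcal D$ be the domain $0<\theta<\pi/2$, $r>1+2\cos2\theta$. The map $E=-1/(a\bar\lambda)^2$ takes $\mathcal D$ onto $\mathcal R$, and (3) becomes $W(\lambda)=\bar w$. We now show that $|W|>1$ on the three parts of the boundary of $\mathcal D$.

**Real axis.** Here $\lambda\ge\sqrt3$ and $|W(-\lambda)|=1$. The claim follows from (7) and (12).

**Imaginary axis.** Equations (13) and (15) give

$$m(iy)-c=\frac{2y}{\pi(1+y^2)^2}\int\frac{(t^2-1)^2}{t^2+y^2}\,d\sigma.$$

This is positive by (14), because $c\int_0^{9/8}(t^2-1)^2dt<0.55<\mu_0$. Hence $|W(iy)|^2=e^{2\pi s_0}q(iy)>1$.

**The curve $\Gamma$: $r=1+2\cos2\theta$, $0<\theta<\pi/3$.** Put $\Pi=\lambda^2(\lambda^2-1)$. By (15), multiplying (13) by $\Pi$ amounts to inserting $t^2(t^2-1)$ in the integral. On $\Gamma$ we have $2\,\mathrm{Re}\,\lambda^2=r(r-1)$, and so

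$$t^2(t^2+r)-|t^2-\lambda^2|^2=r^2(t^2-1).$$

Taking the real part and using (15) once more,

$$\mathrm{Re}[\Pi(m-c)]=\frac{2\,\mathrm{Im}\,\lambda}\pi\int\frac{(t^2-1)^2}{1-t^2+t^2/r+t^4/r^2}\,d\sigma.$$

The integrand is non-negative and equals one at $t=0$. For $t\le9/8$ it is largest at $r=3$, where its integral is

$$\int_0^{9/8}\frac{9(t^2-1)^2}{(3-t^2)^2}\,dt=\left[9t-10\sqrt3\,\mathrm{artanh}\frac t{\sqrt3}+\frac{6t}{3-t^2}\right]_{t=9/8}<0.603.$$

By (14), $\mathrm{Re}[\Pi(m-c)]>0.085\,\mathrm{Im}\,\lambda$. An elementary estimate (see Methods) turns this into

$$\mathrm{Re}[\Pi(m-1)]>|\Pi|\,\big(\coth[s_0(\pi-\theta)]-1\big).\tag{16}$$

Consequently

$$|S|\ge|q|\ge\frac{|m-1|}{|m-1|+2}>e^{-2s_0(\pi-\theta)},$$

which is the statement $|W|>1$.

**The zero of $W$.** First, $|W|>1$ in the second quadrant. Otherwise (3) would give a normalizable state with $\mathrm{Im}\,E<0$ for a boundary condition with $\eta\le0$. That state would lose probability although nothing is absorbed. The factor $S(-\bar\lambda)$ therefore does not vanish in $\mathcal D$, so $W$ and $q$ have the same zeros there.

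Close $\mathcal D$ with a large arc. The negative part of $\sigma$ has compact support, so $\mathrm{Re}\,m\ge c-o(1)$ on this arc. Thus $\mathrm{Re}\,q>0$ on the whole boundary apart from $\Gamma$. Along $\Gamma$,

$$\arg q=\mathrm{Arg}[\Pi(m-1)]-\mathrm{Arg}(m+1)-\arg\Pi.$$

The first two angles stay in $(-\pi/2,\pi/2)$. The last runs from $5\pi/3$ at $\lambda=0$ to $0$ at $\lambda=\sqrt3$. Since $m\simeq2i\mu_0/(\pi\lambda)$ near the origin, $\arg q$ starts at $-\pi/6-\pi/6-5\pi/3=-2\pi$, and it ends at its principal value. The winding number is one. Hence $W$ has exactly one zero $\lambda_0$ in $\mathcal D$, and it is simple.

**All other values of $w$.** The function $W$ is bounded in the upper half-plane. By (4) and Lindelöf's theorem, $W(-\lambda)\to1$ uniformly on the large arc. By (7), $W(\lambda)$ there lies within $o(1)$ of the disc with diameter $[1,e^{2\pi s_0}]$, which meets the closed unit disc only at 1.

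For $|w|\le1$ and $w\ne1$, the segment from $0$ to $\bar w$ therefore misses the image of the boundary once the arc is large enough. By the argument principle, $W=\bar w$ has exactly one solution in $\mathcal D$, counted with multiplicity. Setting $\mathcal E(w)=-1/\bar\lambda^2$ defines a one-to-one analytic function.

**The point $w=1$.** In the left half-plane, $\ln|W|$ is bounded and harmonic, with odd boundary values. Poisson's formula gives $\ln|W|\simeq C/|\lambda|^2$ far along the ray $\theta=3\pi/4$, where

$$C=\frac2\pi\int_0^\infty y\ln|W(iy)|\,dy>0.$$

Along $\theta=\pi/4$, equations (13) and (15) give $m-c=O(|\lambda|^{-3})$. By (7), $W$ tends to 1 on this ray from inside the unit disc.

If $W$ took the value 1 at a point of $\mathcal D$, some nearby values in the disc would then be taken twice, which is impossible. As $w\to1$, the solution can accumulate neither inside $\mathcal D$ nor on its finite boundary. It tends to infinity, so $\mathcal E(w)\to0$. This completes the proof of Theorem 1.

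## Virtual states at positive scattering length

At an atom–dimer resonance $a_*$, a trimer becomes a virtual state. Calculations show such states emerging from the atom-exchange cut,<sup>10,15</sup> whose branch point is at $E=-4/(3a^2)$. The place where this happens can be found exactly.

**Theorem 2.** *For $\eta=0$, a virtual state in the interval $-4/(3a^2)<E<-1/a^2$ meets the exchange branch point at exactly those scattering lengths for which a bound trimer has energy $-4/(3a^2)$.*

To prove this, put $\lambda=\cos\alpha$ with $0<\alpha<\pi/6$. Then $\phi$ has poles at $\pm i\alpha$, both with residue $U\cot\alpha$, where $iU=(K*\phi)(i\alpha)$.

Continuation around the atom–dimer threshold exchanges these poles, and they drag the contour with them. Restoring the real contour adds $2\pi U\cot\alpha\,k(\xi)$ to the right side of (1), where

$$k(\xi)=i[K(\xi+i\alpha)-K(\xi-i\alpha)].$$

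Evaluating the new right side at $\xi=i\alpha$ determines $U$. The equation on the second sheet is then

$$(1-\lambda\,\mathrm{sech}\,\xi)\phi-K*\phi=\frac{k\,\langle k,\phi\rangle}{2D},\qquad D=\frac{\tan\alpha}{2\pi}+K(0)-K(2i\alpha).$$

The added term is real, symmetric and of rank one. The continued ratio $S^{\rm II}$ therefore has unit modulus, and (5) gives

$$S^{\rm II}-S=\text{const}\times\frac{\langle k,\phi_\lambda\rangle^2}{2D-\langle k,\mathcal G_\lambda k\rangle}.$$

Here $\phi_\lambda$ is the first-sheet solution at fixed $B$, and $\mathcal G_\lambda$ is the Green operator that leaves $B$ unchanged.

At $\alpha=\pi/6$ the numerator is analytic and $\langle k,\mathcal G_\lambda k\rangle$ is meromorphic, whereas $K(2i\alpha)$ diverges logarithmically. A meromorphic function cannot cancel a logarithm, so $S^{\rm II}\to S(\sqrt3/2)$. Equation (2) thus has the same solutions for $\kappa$ on both sheets at this point, which proves the theorem.

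The published fit to Efimov's radial law<sup>2</sup> places these scattering lengths at $a\approx3.5\,a_*$.

## Scaling relations beyond the thresholds

Theorem 1 has four consequences.

**Consecutive thresholds are joined by one pole.** For $\eta=0$, as $|a|$ decreases from $|a_-|$ to $e^{-\pi/s_0}|a_-|$, the parameter $w$ goes once around the unit circle. The scaled energy $a^2E$ traces a simple closed curve. It returns to zero exactly where the next deeper trimer unbinds, and never earlier.

**Losses detach the loop from threshold.** For $\eta>0$ the trajectory is the image of the circle $|w|=e^{-2\eta}$. These loops are smooth and nested, and they shrink to the point $\mathcal E(0)$ under complete absorption. By the mean value theorem, their average is independent of the losses:

$$\frac{s_0}\pi\int_{\text{one period}}a^2E(a)\,d\ln|a|=\mathcal E(0).$$

**One resonance determines the spectrum.** Since $\mathcal E$ is one-to-one, the position and width of the pole at any single $a<0$ fix $\eta$. For finite $\eta$ they also fix the entire ladder of thresholds.

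**All trimers are branches of one function.** Their wave numbers are the values of $\kappa_*S(\lambda)^{1/(2is_0)}$. One turn around $\lambda_0$ multiplies this function by $e^{\pi/s_0}$ and carries each trimer into its neighbour.

| Property | Earlier work | This work |
|---|---|---|
| Lossless loop between consecutive thresholds | Numerical<sup>9,10</sup> | Proved |
| A single resonance | Numerical, $\eta=0$<sup>10</sup> | Proved in $\mathcal R$, all $\eta$ |
| Dependence on the three-body parameter | Threshold series, $\eta=0$<sup>11</sup> | Conformal on the whole disc |
| Appearance of virtual states | Numerical<sup>10,15</sup> | Exact 4/3 relation |

**Table 1| The Efimov spectrum beyond its thresholds.** Comparison with the closest earlier results known to us.

## Outlook

We have shown that the geometric scaling of the Efimov spectrum is accompanied by exact links between its states, on both sides of the two-body resonance. On the negative side, the resonance that provides the link survives arbitrarily strong losses.

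Some questions remain open. We have not excluded additional, very broad poles outside $\mathcal R$. We have also not treated the higher sheets involved in the conjecture of ref. 10, or the finite-range corrections that affect the lowest states of potassium. The resonance is narrow only near the start of its loop, so an experimental test is most promising just beyond $a_-$, in a species with small $\eta$.

## Methods

**Analyticity of $S$.** Let $\mathcal G$ be the Fourier multiplier $1/(L(s)-i0)$ on odd functions. The solution at fixed $B$ obeys $\phi=\sin s_0\xi+\lambda\mathcal G\,\mathrm{sech}\,\xi\,\phi$. The operator $Y=\mathrm{sech}^{1/2}\,\mathcal G\,\mathrm{sech}^{1/2}$ equals $\mathrm{sech}\,\xi$ plus a compact operator. Its imaginary part is a positive multiple of the projection on $\mathrm{sech}^{1/2}\xi\,\sin s_0\xi$.

Hence $1-\lambda Y$ is invertible for $\mathrm{Im}\,\lambda>0$, and its inverse is meromorphic off $[1,\infty)$. An eigenvector of $Y$ with a real eigenvalue is annihilated by $\mathrm{Im}\,Y$. It therefore reduces $Y$ and is orthogonal to the source, so $\phi$ has no poles for real $\lambda<1$.

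Across $\lambda>1$, a small deformation of the contour near $\pm\xi_0$ gives a meromorphic continuation. The bound $|S|\le1$ excludes poles of $S$ on the axis, and (8) extends to isolated exceptional points by continuity. Complex conjugation of (1) gives the reflection formula.

**Invertibility of $\mathcal A$.** We have $\mathcal A^{-1}=(t+\cos\alpha\,T)^{-1}\cos\alpha$. Since $T-1$ is compact, the operator in parentheses is Fredholm of index zero for $t>1$. It suffices to exclude null vectors; continuity and decay in $t$ then follow.

For a null vector $f$, expand $f/\cos\alpha=\sum_{j\ge0}(-1)^jg_j\sin(j+\frac12)\alpha$. With $x=2t\ge9/4$, the square-summable coefficients obey

$$L_j(g_{j-1}+g_{j+1})=xg_j,\qquad g_{-1}=g_0,\qquad L_j=1-\frac{\gamma_j}{j+1/2}.$$

The sequence $\gamma_j$ has period six, with values

$$4-\tfrac4{\sqrt3},\quad-\tfrac8{\sqrt3},\quad-4-\tfrac4{\sqrt3},\quad4+\tfrac4{\sqrt3},\quad\tfrac8{\sqrt3},\quad-4+\tfrac4{\sqrt3}.$$

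No $L_j$ vanishes, so $g_0\neq0$. Put $P_j=L_0\cdots L_{j-1}g_j/g_0$ and $\beta_j=L_{j-1}L_j$. Then $P_0=1$, $P_1=x-L_0$ and $P_{j+1}=xP_j-\beta_jP_{j-1}$. The first coefficients are

$$L_0\simeq-2.3812,\qquad\beta_1,\dots,\beta_5\simeq-9.7134,\ 14.3741,\ -2.8285,\ 0.0212,\ -0.0345.$$

Thus $P_2>0$, and

$$P_4\simeq x^4+2.381x^3-1.832x^2-27.492x+27.474$$

exceeds 9 at $x=9/4$ and increases beyond it.

Let $\rho_j=P_{j+1}/P_j$. Since $xP_3<P_4$, we have $\rho_4\ge x-\beta_4/x>0$, and so $\rho_5\ge x$. For $j\ge6$ all $\beta_j$ are positive, and $\rho_j=x-\beta_j/\rho_{j-1}$ increases with both $x$ and $\rho_{j-1}$. At $x=9/4$ this gives:

| $j$ | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|
| $\beta_j\le$ | 0.968 | 1.196 | 2.816 | 0.586 | 0.189 | 0.643 | 1 |
| $\rho_j\ge$ | 1.819 | 1.592 | 0.481 | 1.031 | 2.06 | 1.93 | 1.73 |

For $j\ge13$, the formula for $L_j$ gives $\beta_j\le1.22$ if $j\equiv1$, $\beta_j\le1.93$ if $j\equiv2$, and $\beta_j<1$ for the other residues modulo 6. Starting from $\rho\ge1.5$, each block of six ratios is therefore bounded below by

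$$1.43,\quad0.90,\quad1.13,\quad1.36,\quad1.51,\quad1.58.$$

The last bound restarts the induction, and the product of the six exceeds 4. As $g_{j+1}/g_j=\rho_j/L_j$ and $L_j\to1$, the coefficients grow exponentially. There is no null vector.

**Proof of inequality (16).** It suffices to show that $T_1+T_2<0.085$ on $\Gamma$, where

$$T_1=\frac{|\Pi|\,(\coth[s_0(\pi-\theta)]-c)}{\mathrm{Im}\,\lambda},\qquad T_2=\frac{(c-1)(|\Pi|-\mathrm{Re}\,\Pi)}{\mathrm{Im}\,\lambda}.$$

On this curve,

$$|\Pi|=r\sqrt{1+r},\qquad\mathrm{Re}\,\Pi=\tfrac12r(1+r)(r^2-3r+1),\qquad\mathrm{Im}\,\lambda=\tfrac12\sqrt{r(3-r)}.$$

It follows that

$$T_2=(c-1)\sqrt{r(3-r)}\left(r^2+r+\frac{\sqrt{1+r}}{2+\sqrt{1+r}}\right).$$

Bounding the three terms separately on $0\le r\le3$ gives $T_2<0.0036\,(6.99+2.93+0.75)<0.039$.

Next, $T_1=\sqrt{r(1+r)}\,h(\theta)$, with

$$h(\theta)=\frac{\sinh s_0\theta}{\sin\theta\,\sinh\pi s_0\,\sinh[s_0(\pi-\theta)]}.$$

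The first factor decreases with $\theta$ and the second increases, so endpoint values give:

| Range of $\theta$ | 0°–15° | 15°–25° | 25°–35° | 35°–45° | 45°–60° |
|---|---|---|---|---|---|
| $\sqrt{r(1+r)}\le$ | 3.47 | 3.20 | 2.75 | 2.13 | 1.42 |
| $h\le$ | 0.0097 | 0.0121 | 0.0153 | 0.0199 | 0.0305 |

Every product is below 0.044. Hence $T_1+T_2<0.083$, as required.
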